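\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lm}{L^{mod}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\re}{\operatorname{Re}}

\title{Rational structures for $E$-operators via the maximum principle}
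\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Snodgrass on which the definition of $E$-periods rests: for a connection of exponential type whose exponents lie in a half-plane, a rational structure on the horizontal sections induces one on the rapid decay cohomology of every pullback. The maximum principle takes the place of Borel summation and the Stokes decomposition, and the projection formula moves the topological part of the argument to an annulus.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we give a simpler proof of the main theorem of \cite{Sno26}. We first state the case which motivates it. By \cite[Th\'eor\`eme 4.3]{And00}, the solution space of an $E$-operator admits a basis
\begin{equation}\label{eqn: basis}
(F_1\ \cdots\ F_n)\,z^{\Gamma_0},
\end{equation}
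with $E$-functions $F_j$ and a rational upper triangular matrix $\Gamma_0$.

\begin{theorem}[{\cite[Thm.~1.1]{Sno26}}; see Thm.~\ref{Thm: main} and \S\ref{Sec: cyclotomic}]\label{Thm: intro}
Let $\cE$ be the connection on $\Gm$ defined by an $E$-operator, and suppose that its exponents at infinity lie in an open half-plane bounded by a line through $0$. A choice of basis \eqref{eqn: basis} gives a root of unity $\zeta$ and, for each smooth variety $X$ over a number field and each $f:X\to\Gm$, a $\QQ(\zeta)$-vector space $H^i_{rd}(X,f^*\cE)_{\QQ(\zeta)}$ with a canonical isomorphism
\[
H^i_{rd}(X,f^*\cE)\simeq H^i_{rd}(X,f^*\cE)_{\QQ(\zeta)}\otimes_{\QQ(\zeta)}\CC .
\]
\end{theorem}

\noindent The full statement, Thm.~\ref{Thm: main}, is \cite[Thm.~6.2]{Sno26}. It allows more general connections, any coefficient ring $K\subset\CC$, cohomology relative to any closed subvariety, and singular $X$.

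Hien's theory \cite{Hien09} compares the algebraic de Rham cohomology of a connection with its rapid decay cohomology. To extract numbers from this comparison, one needs a rational structure on the latter. The numbers obtained from Thm.~\ref{Thm: intro} are the \emph{$E$-periods} of \cite{Sno26}. The difficulty is that rapid decay cohomology is computed from the subsheaf $\Lm$ of moderate sections of the local system $L$ of horizontal sections, and a $K$-structure on $L$ need not restrict to one on $\Lm$. The task is thus to replace $\Lm$ by a sheaf which is defined over $K$ and gives the same cohomology.

\subsection{Overview of the proof}

A differential inequality shows that there is a direction $\alpha$ at infinity in which no non-zero solution is moderate, and that all solutions are moderate in the direction $\alpha+\pi$. By the maximum principle, a solution which is moderate at both ends of an arc shorter than $\pi$ is moderate on the whole arc. So as we walk from $\alpha$ to $\alpha+\pi$ along either side of the circle, the space of moderate solutions can only increase. It follows that $\Lm$ differs from the sheaf of sections of $L$ vanishing at $\alpha$ by constant sheaves on half-open arcs, and these have no cohomology.

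To pass from $\Gm$ to $X$ we use the projection formula. The geometry of $(X,f)$ then enters only through a complex on $\Gm$ which is locally constant near infinity, and tensoring with such a complex preserves the vanishing on half-open arcs.

\subsection{Comparison with previous work}

The only earlier proof that we know of is that of \cite{Sno26}. We take from it the idea of embedding $\Lm$ in the sheaf of sections vanishing at $\alpha$ and proving that the cokernel does not contribute. There, this is done in two stages. First, $L/\Lm$ is determined using $1$-summability, the Stokes decomposition and an analysis of the terms acquired across successive anti-Stokes lines (Prop.~2.5 to Lemma~2.11 in loc.\ cit.). Second, the vanishing is proved on the real blow-up of a compactification of $X$, using \cite[Prop.~10.4, Cor.~10.8]{CHH20} (Thm.~2.13 in loc.\ cit.). We need none of these ingredients, nor any theorem lifting formal solutions to sectors. Apart from textbook facts, our one external input is the generic local triviality of algebraic maps, a form of which is also used in \cite{Sno26}, after Defn.~2.14.

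Our tools are classical. Inequality \eqref{eqn: inequality} is usually named after Wa\.zewski, and the use of the maximum principle on a sector is due to Phragm\'en and Lindel\"of \cite{PL08}. Vanishing on half-open intervals is a standard device for Stokes-filtered local systems, see \cite{HS11, Sab13}. For the connection with solution $e^z$, direct images on the line and the description of rapid decay cohomology by a distant fibre are central to \cite[Ch.~3]{FJ}; see also \cite{HR08}. Much more general compatibilities between moderate growth and direct images are proved in \cite[Ch.~4]{Moc14}.

\subsection*{Outline of structure}

Section \ref{Sec: connections} recalls the definitions and contains the analysis, all of it in one variable. In Section \ref{Sec: comparison}, we identify rapid decay cohomology with a relative cohomology group of a local system. The main theorem is deduced in Section \ref{Sec: rational}, and Section \ref{Sec: conclusion} has some closing remarks.

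\subsubsection*{Notation and conventions}

\begin{enumerate}
\item $X$ is a variety over a number field $k\subset\CC$, $Y\subset X$ is a closed subvariety and $f:X\to\Gm$ is a morphism. Sheaves are taken in the analytic topology.
\item $B=[0,\infty]\times S^1$ is the oriented real blow-up of $\PP^1$ at $0$ and $\infty$, a compact annulus with interior $\Gm$. Its circle at infinity is $S$, whose points we denote by their arguments. We write $g:X\to B$ for $f$ followed by the inclusion.
\item For $A\subset Z$ closed and $\mathscr F$ a sheaf or complex on $Z$, $\mathscr F_{[Z,A]}$ is the extension by zero of $\mathscr F|_{Z\setminus A}$, and $H^i(Z,A;\mathscr F):=H^i(Z;\mathscr F_{[Z,A]})$. For $J\subset Z$ locally closed, $\CC_J$ is the constant sheaf on $J$ extended by zero.
\end{enumerate}

\section{Connections of exponential type}\label{Sec: connections}

Let $\cE$ be an algebraic vector bundle with connection on $\Gm$, of rank $n$. Its local system $L$ of horizontal sections extends uniquely to $B$. A germ of $L$ at a boundary point is \emph{moderate} if its coordinates in an algebraic frame are bounded by a power of $|z|$ near that point. The moderate germs, together with all germs at interior points, form a subsheaf $\Lm\subset L$.

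\subsection{Rapid decay cohomology}\label{Sec: RDC}

Two definitions are used in \cite{Sno26}, and we shall treat both. For the first, let $X$ be smooth. Let $\overline X$ be a smooth compactification with simple normal crossings boundary $D$, such that $f$ extends to $\overline X\to\PP^1$. The oriented real blow-up $\tX$ of $\overline X$ along $D$ is a compact manifold with corners, with interior $\tilde\jmath:X\hookrightarrow\tX$, and $f$ extends to $\tilde f:\tX\to B$. Let $\tY$ be the closure of $Y$ in $\tX$. Let
\[
\mathscr M\subset\tilde\jmath_*f^{-1}L=\tilde f^{-1}L
\]
be the sheaf of horizontal sections of $f^*\cE$ which are locally bounded by a power of an equation of $D$. For the connections considered below, $\mathscr M$ is quasi-isomorphic to the moderate de Rham complex \cite[Prop.~1]{Hien09}, and \cite[Defn.~2.1]{Sno26} reads
\begin{equation}\label{eqn: RD}
H^i_{rd}(X,Y,f^*\cE)=H^i(\tX,\tY;\mathscr M).
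\end{equation}

In the relative case, the compactification has to be adapted to $Y$ (see Remark \ref{Rem: transversal}). We require the following.
\begin{enumerate}
\item[(T)] Near each point of $D$ there are coordinates $x_1,\dots,x_d$ in which $D=\{x_1\cdots x_s=0\}$ and the closure of $Y$ is cut out by equations in $x_{s+1},\dots,x_d$.
\end{enumerate}
This is no condition if $Y=\emptyset$, and it can be arranged if $Y$ is a simple normal crossings divisor. For general $Y$ one first passes to a resolution, as in the proof of \cite[Thm.~2.13]{Sno26}. That is, \eqref{eqn: RD} is evaluated on $(X',\tau^{-1}Y,f\circ\tau)$, where $X'$ is smooth, $\tau:X'\to X$ is proper and an isomorphism over $X\setminus Y$, and (T) holds for $\tau^{-1}Y$. Lemma \ref{Lem: annulus} shows that these choices do not matter.

\begin{remark}\label{Rem: transversal}
Condition (T) is not stated in \cite[Defn.~2.1]{Sno26}, but without some such condition \eqref{eqn: RD} depends on $\overline X$. Take $X=\Gm\times\mathbb A^1\subset\PP^1\times\PP^1$ with coordinates $(z,w)$, and let $f=z$, $L=\CC e^z$ and $Y=\{w=0\}\sqcup\{w=1/z\}$. Then $\tX$ is the product of $B$ with a disc, $\tY$ consists of two copies of $B$ glued along $S$, and \eqref{eqn: RD} vanishes in all degrees. Blowing up $(\infty,0)$ separates the two copies and gives $H^2\simeq\CC$, which is also the value given by \eqref{eqn: RD sing} below.
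\end{remark}

The second definition \cite[Defn.~2.14]{Sno26} applies to arbitrary $X$ and $Y$. For a direction $\alpha\in\Sigma$ as in Assumption \ref{Assump} below, it is
\begin{equation}\label{eqn: RD sing}
H^i_{rd}(X,Y,f^*\cE)=\operatorname*{colim}_{r\to\infty}H^i\big(X,Y\cup f^{-1}(\Pi_r);f^{-1}L\big),\qquad \Pi_r:=\{\re(e^{-i\alpha}z)\ge r\}.
\end{equation}
We do not assume that the two definitions agree. This is part of Thm.~\ref{Thm: comparison}.

\subsection{Growth of horizontal sections}

From now on we impose the hypothesis called $\mathbf A_+$ in \cite{Sno26}.

\begin{assumption}\label{Assump}
\begin{enumerate}
\item $\cE$ is regular singular at $0$. Hence $\Lm=L$ on $B\setminus S$.
\item $\cE$ is of exponential type at $\infty$: formally, it is a direct sum of regular singular connections twisted by exponentials $e^{\lambda_jz}$. Hence, in some basis of $\cE\otimes\CC((z^{-1}))$, the equation for horizontal sections is
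\begin{equation}\label{eqn: ODE}
y'=\big(\Lambda+O(z^{-1})\big)\,y,\qquad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n).
\end{equation}
\item The open arc $\Sigma:=\{\alpha\in S\mid \re(\lambda_je^{i\alpha})>0\text{ for all }j\}$ is not empty.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{Lem: growth}
Let $\alpha\in\Sigma$.
\begin{enumerate}[(a)]
\item $\Lm_\alpha=0$ and $\Lm_{\alpha+\pi}=L_{\alpha+\pi}$.
\item If a section of $L$ on a closed arc of $S$ of length less than $\pi$ is moderate at both endpoints, then it is moderate on the whole arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat G\in GL_n(\CC((z^{-1})))$ express the basis in \eqref{eqn: ODE} in terms of an algebraic frame. A sufficiently long truncation $G$ of $\widehat G$ satisfies $\widehat G^{-1}G=1+O(z^{-1})$, and a change of basis of this form preserves the shape of \eqref{eqn: ODE}. Since $G$ and $G^{-1}$ are rational, they do not affect moderate growth. We may therefore assume that the matrix in \eqref{eqn: ODE} is rational, and that for $|z|\ge r_0$ it differs from $\Lambda$ by at most $c/|z|$ in operator norm.

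For a non-zero solution $y$, the derivative of $\log\|y(re^{i\theta})\|$ in $r$ is $\re\langle e^{i\theta}y',y\rangle/\|y\|^2$, with the standard hermitian product. Thus, for $r\ge r_0$,
\begin{equation}\label{eqn: inequality}
\min_j\re(\lambda_je^{i\theta})-\frac cr\ \le\ \frac{d}{dr}\log\|y(re^{i\theta})\|\ \le\ \max_j\re(\lambda_je^{i\theta})+\frac cr .
\end{equation}
Integrating, we see that $y$ grows exponentially along $\theta=\alpha$ and decays uniformly for $\theta$ near $\alpha+\pi$. This gives (a). We also see that $\|y\|=O(e^{c'|z|})$ on any closed sector, for some constant $c'$.

For (b), write the arc as $[\beta-\delta,\beta+\delta]$ with $\delta<\pi/2$, and let $\Omega=\{|z|\ge r_0,\ |\arg z-\beta|\le\delta\}$. By hypothesis, there are $N$ and $b$ with $\|z^{-N}y\|\le b$ on $\partial\Omega$. Choose $\gamma>1$ with $\gamma\delta<\pi/2$. On $\Omega$ we have $\re\big((e^{-i\beta}z)^\gamma\big)\ge|z|^\gamma\cos(\gamma\delta)>0$. So for $\varepsilon>0$ the function
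\[
z^{-N}y(z)\exp\big(-\varepsilon(e^{-i\beta}z)^\gamma\big)
\]
is bounded by $b$ on $\partial\Omega$ and tends to $0$ as $z\to\infty$ in $\Omega$. By the maximum principle, it is bounded by $b$ on $\Omega$. Letting $\varepsilon\to0$ gives $\|y\|\le b|z|^N$ on $\Omega$.
\end{proof}

\subsection{A vanishing result}

Let $A\subset\Sigma$ be a non-empty closed arc, possibly a single point. By Lemma \ref{Lem: growth}(a), we have $\Lm\subset L_{[B,A]}$.

\begin{proposition}\label{Prop: vanishing}
Let $C$ be a bounded complex of sheaves of $\CC$-vector spaces on $B$ whose cohomology sheaves restrict to local systems on $S$. Then $\Lm\subset L_{[B,A]}$ induces isomorphisms
\[
H^i(B;\Lm\otimes C)\xrightarrow{\ \sim\ }H^i(B,A;L\otimes C).
\]
\end{proposition}

\begin{proof}
We claim that $Q:=L_{[B,A]}/\Lm$ is a finite direct sum of sheaves $\CC_J$, where $J\subset S$ is a half-open arc. Fix $\alpha\in A$. The stalks of $Q$ vanish on $B\setminus S$, on $A$ and at $\alpha+\pi$. So $Q$ is extended by zero from the two open arcs which make up $S\setminus(A\cup\{\alpha+\pi\})$, and each of these has length at most $\pi$.

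Let $I$ be one of them, oriented from $A$ towards $\alpha+\pi$, and regard the stalks $\Lm_\theta$, $\theta\in I$, as subspaces of $V=\Gamma(I,L)$. Every section is moderate at $\alpha+\pi$, so these subspaces equal $V$ near the end of $I$, and by Lemma \ref{Lem: growth}(b) they increase along $I$. Hence they form a flag. Choose a basis $y_1,\dots,y_n$ of $V$ such that each of them is spanned by a subset of the basis. Then
\[
Q|_I\simeq\bigoplus_{\nu=1}^n\CC_{J_\nu},\qquad J_\nu:=\{\theta\in I\mid y_\nu\text{ is not moderate at }\theta\}.
\]
Each $J_\nu$ is a proper initial segment of $I$, and it is closed in $I$ because being moderate is an open condition. It is therefore half-open or empty, which proves the claim.

Let $J$ be such an arc and $p$ its missing endpoint. Then $H^*(B;\CC_J\otimes C)=H^*(\overline J,p\,;C)$. This vanishes, since the cohomology sheaves of $C$ are constant on the interval $\overline J$, and a constant sheaf on an interval has no cohomology relative to a point. Thus $H^*(B;Q\otimes C)=0$, and the long exact sequence concludes the proof.
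\end{proof}

\section{Comparison to relative cohomology}\label{Sec: comparison}

We now apply Proposition \ref{Prop: vanishing} to the complex
\[
C:=Rg_*\CC_{[X,Y]},
\]
whose definition involves no compactification of $X$.

\subsection{Preliminaries}

We use the projection formula \cite[Prop.~2.6.6]{KS90}: for a proper map $h$ of locally compact Hausdorff spaces and sheaves of $\CC$-vector spaces, $Rh_*(h^{-1}\mathscr F\otimes\mathscr F')\simeq\mathscr F\otimes Rh_*\mathscr F'$ canonically.

\begin{lemma}\label{Lem: annulus}
Let $X$ be smooth. The group \eqref{eqn: RD} is canonically isomorphic to $H^i(B;\Lm\otimes C)$.
\end{lemma}

\begin{proof}
A resolution $\tau$ as in \S\ref{Sec: RDC} satisfies $R\tau_*\CC_{[X',\tau^{-1}Y]}=\CC_{[X,Y]}$ by proper base change, so passing to it does not change $C$. We may thus assume that (T) holds for $(X,Y)$.

First we check that $\mathscr M=\tilde f^{-1}\Lm$, as observed in \cite[\S2.3.1]{Sno26}. At a point $x\in\tX$ with $\tilde f(x)\in\Gm$, both stalks are $L_{\tilde f(x)}$. Otherwise, let $t=z^{\pm1}$ be the local coordinate at $0$ or $\infty$, and choose coordinates centred at the image of $x$ in $\overline X$ with $D=\{x_1\cdots x_s=0\}$. The function $t\circ f$ vanishes only on $D$. After absorbing a unit into one coordinate, we have
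\[
t\circ f=x_1^{m_1}\cdots x_s^{m_s},\qquad m_j\ge0,\qquad m:=\textstyle\sum m_j>0 .
\]
So if a germ $y$ is moderate at $\tilde f(x)$, then $y\circ f$ is moderate at $x$. For the converse, let $\theta_1,\dots,\theta_s$ be the angular coordinates of $x$, and restrict $y\circ f$ to the curve $u\mapsto(ue^{i\theta_1},\dots,ue^{i\theta_s},0,\dots,0)$, for $|u|$ and $|\arg u|$ small. On this curve $t\circ f$ is a constant multiple of $u^m$, so it sweeps out a sector around $\tilde f(x)$, and a bound by a power of $|u|$ is a bound by a power of $|t|$.

Next, by (T), the pair $(\tX,\tY)$ is locally a product $[0,\varepsilon)^s\times(Z,Z')$, in which $(X,Y)$ is $(0,\varepsilon)^s\times(Z,Z')$. Hence $\CC_{[\tX,\tY]}=R\tilde\jmath_*\CC_{[X,Y]}$. As $\tilde f\circ\tilde\jmath=g$, we obtain $R\tilde f_*\CC_{[\tX,\tY]}=C$. Since $\tX$ is compact, the projection formula gives
\[
R\tilde f_*\mathscr M_{[\tX,\tY]}=R\tilde f_*\big(\tilde f^{-1}\Lm\otimes\CC_{[\tX,\tY]}\big)\simeq\Lm\otimes C,
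\]
and we take cohomology on $B$.
\end{proof}

In the rest of the paper $X$ may be singular, except where \eqref{eqn: RD} is concerned. Any morphism of complex varieties is a locally trivial topological fibration, possibly with empty fibre, over a dense Zariski open subset of its target \cite[Cor.~5.1]{Ver76}. Fix $\rho>0$ such that $f$ and $f|_Y$ are both locally trivial over $U:=\{z\in\CC\mid|z|>\rho\}$.

\begin{lemma}\label{Lem: fibre}
Let $M$ be a local system of abelian groups on $X$, and set $\cG=M_{[X,Y]}$.
\begin{enumerate}[(a)]
\item If $W\subset U$ is contractible and $z\in W$, then restriction $H^*(f^{-1}(W);\cG)\to H^*(f^{-1}(z);\cG)$ is an isomorphism. If $W$ is also closed in $\Gm$, then so is
\[
H^*(X,Y\cup f^{-1}(W);M)\to H^*(X,Y\cup f^{-1}(z);M).
\]
\item The sheaves $R^qg_*\cG$ are locally constant on $U\cup S$, with stalk $H^q(f^{-1}(z);\cG)$ at $z\in U$.
\end{enumerate}
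\end{lemma}

\begin{proof}
Both fibrations are trivial over $W$, so the inclusions $f^{-1}(z)\subset f^{-1}(W)$ and $Y\cap f^{-1}(z)\subset Y\cap f^{-1}(W)$ are homotopy equivalences. Part (a) follows by the five lemma. The space $U\cup S=(\rho,\infty]\times S^1$ has a basis of open sets $V$ which are products of an interval and an arc, and each $V\cap U$ is contractible. By (a), the groups $H^q(g^{-1}(V);\cG)$ restrict isomorphically under inclusions of such sets, and to the fibre over any $z\in V\cap U$. This is (b).
\end{proof}

\subsection{The comparison isomorphism}

We call a closed sector \emph{admissible} if it has the form
\[
W=\{z\in\CC\mid|z|\ge r,\ \arg z\in A\},
\]
where $r>\rho$ and $A\subset\Sigma$ is a non-empty closed arc. Any two admissible sectors are contained in a third.

\begin{theorem}\label{Thm: comparison}
With either definition \eqref{eqn: RD} or \eqref{eqn: RD sing}, there are canonical isomorphisms
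\[
H^i_{rd}(X,Y,f^*\cE)\simeq H^i\big(X,Y\cup f^{-1}(W);f^{-1}L\big)
\]
for all admissible sectors $W$, compatible with inclusions of such sectors.
\end{theorem}

\begin{proof}
Set $\cG=(f^{-1}L)_{[X,Y]}$ and $P=Rg_*\cG$. As $L$ is locally constant of finite rank on $B$, we have $P=L\otimes C$. Let $\overline W=W\cup A$ be the closure of $W$ in $B$, and consider
\[
H^i(B;\Lm\otimes C)\longrightarrow H^i(B,A;P)\longleftarrow H^i(B,\overline W;P)\xrightarrow{\ g^*\ }H^i(X,f^{-1}(W);\cG).
\]
The first group is \eqref{eqn: RD} by Lemma \ref{Lem: annulus}, the last is the right-hand side of the theorem, and all three maps are compatible with inclusions of sectors.

The first map is an isomorphism by Proposition \ref{Prop: vanishing}, which applies by Lemma \ref{Lem: fibre}(b) with $M=\CC$. By the same lemma with $M=f^{-1}L$, the cohomology sheaves of $P$ are constant on the rectangle $\overline W$. Hence $H^*(\overline W;P)$ restricts isomorphically to $H^*(A;P)$, and the second map is an isomorphism. For $z\in W$, it also restricts isomorphically to $H^*(P_z)=H^*(f^{-1}(z);\cG)$. By Lemma \ref{Lem: fibre}(a), $g^*:H^*(\overline W;P)\to H^*(f^{-1}(W);\cG)$ is then an isomorphism. Since $H^*(B;P)=H^*(X;\cG)$, the five lemma shows that the third map is one too.

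For \eqref{eqn: RD sing}, note that if $r>\rho$, the half-plane $\Pi_r$ lies in $U$ and contains the admissible sector $e^{i\alpha}[r,\infty)$. By Lemma \ref{Lem: fibre}(a), all inclusions among these half-planes and the admissible sectors induce isomorphisms on relative cohomology, and the assertion follows.
\end{proof}

When $A$ is a point, the first map above comes from the same inclusion of sheaves as the isomorphism of \cite[Thm.~2.13]{Sno26}.

\section{The rational structure on RD cohomology}\label{Sec: rational}

Let $K$ be a subring of $\CC$. A \emph{$K$-structure} on $L$ is a local system of $K$-modules $L_K$ with an isomorphism $L_K\otimes_K\CC\simeq L$. We come to the main theorem.

\begin{theorem}[{\cite[Thm.~6.2]{Sno26}}]\label{Thm: main}
Let $X$ be a variety over $k$, $Y\subset X$ a closed subvariety and $f:X\to\Gm$ a morphism. Let $\cE$ satisfy Assumption \ref{Assump}. Every $K$-structure $L_K$ on $L$ determines, for each $i\ge0$, a $K$-module $H^i_{rd}(X,Y,f^*\cE)_K$ and a canonical isomorphism
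\[
H^i_{rd}(X,Y,f^*\cE)\simeq H^i_{rd}(X,Y,f^*\cE)_K\otimes_K\CC .
\]
\end{theorem}

\begin{proof}
For an admissible sector $W$ and a point $z\in W$, set
\[
H^i_{rd}(X,Y,f^*\cE)_K:=H^i\big(X,Y\cup f^{-1}(W);f^{-1}L_K\big)\simeq H^i\big(X,Y\cup f^{-1}(z);f^{-1}L_K\big),
\]
where the isomorphism is Lemma \ref{Lem: fibre}(a). The pair of complex varieties $(X,Y\cup f^{-1}(z))$ has the homotopy type of a finite CW pair, by triangulation \cite{Hir75}. The terms of its cellular cochain complex are finite direct sums of stalks of $L_K$, so this complex commutes with $\otimes_K\CC$. So does its cohomology, because $\CC$ is flat over $K$, being a vector space over its field of fractions. Thm.~\ref{Thm: comparison} now gives the required isomorphism.

Enlarging $W$ changes the $K$-module by a canonical isomorphism (Lemma \ref{Lem: fibre}(a)), which is compatible with Thm.~\ref{Thm: comparison}. The $K$-structure is thus independent of $W$, and in particular of any choice of direction in $\Sigma$.
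\end{proof}

\subsection{The cyclotomic structure}\label{Sec: cyclotomic}

It remains to deduce Thm.~\ref{Thm: intro}, for which we use the normalisation of \cite[\S6.1]{Sno26}. Let $\cE$ be the connection whose horizontal sections are the solutions of an $E$-operator. Parts 1 and 2 of Assumption \ref{Assump} hold by \cite[Th\'eor\`eme 4.3]{And00}, and part 3 is the hypothesis of Thm.~\ref{Thm: intro}.

Since $E$-functions are entire, the basis \eqref{eqn: basis} has monodromy $\exp(2\pi i\Gamma_0)$. The eigenvalues of $\Gamma_0$ are rational, so after a rational change of basis it is in Jordan form. On a block $q+N$ of size $m$, with $N$ the upper shift matrix, multiply the $\nu$-th basis vector by $(2\pi i)^{m-\nu}$. This turns the monodromy $e^{2\pi iq}\exp(2\pi iN)$ into $e^{2\pi iq}\exp(N)$. Let $\zeta$ generate the group of roots of unity generated by the numbers $e^{2\pi iq}$. The $\QQ(\zeta)$-span of the rescaled basis is stable under monodromy, so it is a $\QQ(\zeta)$-structure on $L$. Thm.~\ref{Thm: intro} follows from Thm.~\ref{Thm: main} with $Y=\emptyset$. \qed

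\begin{remark}
The basis-free version \cite[Remark 6.3]{Sno26} follows as well. Two bases \eqref{eqn: basis} with coefficients in $k$ differ by a constant matrix. Comparing coefficients of $z^q\log^lz$ exhibits this matrix as the unique solution of a linear system over $k$, so it lies in $GL_n(k)$. Moreover, $\exp(\pm2\pi i\Gamma_0)$ has entries in $K=k(\zeta)[2\pi i]$. The $K$-span of \eqref{eqn: basis} is therefore a $K$-structure on $L$ which does not depend on the basis, and Thm.~\ref{Thm: main} applies to it.
\end{remark}

\section{Conclusion}\label{Sec: conclusion}

The proof shows why the Stokes constants do not affect the rational structure. They enter only through the position of the two flags in the proof of Proposition \ref{Prop: vanishing}, and the quotient $Q$ has no cohomology wherever these flags lie.

No arithmetic hypothesis was used before \S\ref{Sec: cyclotomic}, so Thm.~\ref{Thm: main} holds for complex varieties and complex exponents. If $\cE$ is a connection on $\mathbb A^1$ and $f$ is a map to $\mathbb A^1$, as is also allowed in \cite[Defn.~6.5]{Sno26}, the same proof applies with the annulus $B$ replaced by a closed disc.

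\end{document}
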